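\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\p}{\mathfrak p}
\newcommand{\n}{\mathfrak n}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fk}{\mathfrak k}
\newcommand{\krv}{\mathfrak{krv}}
\newcommand{\push}{\mathsf p}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Kashiwara-Vergne Lie algebras and the Johnson image]{Higher genus Kashiwara-Vergne Lie algebras grow faster than the Johnson image}
\author{Claude}
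\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the Kashiwara-Vergne Lie algebra $\krv^{(g,n+1)}$ of a fixed surface with the Lie algebra of its mapping class group as the degree $k$ tends to infinity. In genus $g\geq 2$ with one boundary component, the image of the $k$-th Johnson homomorphism has rank asymptotic to $\lambda^k/k$, where $\lambda=g+\sqrt{g^2-1}$. We prove that the kernel of the obstruction defined by the Turaev cobracket has rank at least $\rho^k$ for some $\rho>\lambda$. A gap of this kind occurs for every surface with $3g+n\geq 4$. For $n=0$, it survives if one also imposes compatibility with a second marked point up to any finite order, although compatibility to all orders gives the correct asymptotics. The proofs rest on a growth dichotomy for Lie algebras containing the point-pushing derivations.

The pair of pants, the four-holed sphere and the one-holed torus are left open. In particular, we do not settle the Alekseev-Torossian conjecture.
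\end{abstract}

\maketitle

\section{The Kashiwara-Vergne Lie algebra and the Johnson image}

Consider a compact oriented surface $\Sigma$ of genus $g$ with $n+1$ boundary components, one of them distinguished. The graded Lie algebra of $\pi=\pi_1(\Sigma)$ is the free Lie algebra $L$ over $\Q$ on generators $x_i,y_i$ $(1\leq i\leq g)$ of degree $1$ and $z_j$ $(1\leq j\leq n)$ of degree $2$. The distinguished boundary corresponds to
\[
\phi=\sum_i[x_i,y_i]+\sum_j z_j .
\]
We do not take completions, and $\g_k$ denotes the degree $k$ part of a graded space $\g$.

Let $A=U(L)$, and let $\tr:A\to A/[A,A]$ be the projection. For $\alpha\in L$ write $\alpha=\sum_w(\partial_w\alpha)\,w$ in $A$, where $w$ runs over the generators. Then the derivation sending $w$ to $\xi$ and the other generators to $0$ sends $\alpha$ to $\ad(\partial_w\alpha)\xi$. Let $\s$ be the Lie algebra spanned by the derivations $u$ of positive degree with $u(\phi)=0$ and $u(z_j)=[z_j,u_j]$ for some $u_j\in L$. We take $u_j$ without a linear term in $z_j$. The divergence
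\[
\dv u=\sum_i\tr\big(\partial_{x_i}u(x_i)+\partial_{y_i}u(y_i)\big)+\sum_j\tr(z_j\partial_{z_j}u_j)
\]
satisfies $\dv[u,u']=u(\dv u')-u'(\dv u)$. Alekseev, Kawazumi, Kuno and Naef \cite{AKKN1,AKKN2} define
\[
\krv^{(g,n+1)}=\Big\{u\in\s\ \Big|\ \dv u=\sum_j\tr h(z_j)-\tr h(\phi)\ \text{ for some } h\Big\}.
\]
The corresponding group acts simply transitively on the solutions of the Kashiwara-Vergne problem of $\Sigma$. So the size of $\krv^{(g,n+1)}$ measures the non-uniqueness of formality isomorphisms for the Goldman-Turaev Lie bialgebra.

For $n=0$, let $\mathcal M[k]$ be the Johnson filtration of the mapping class group and $\tau_k:\mathcal M[k]\to\s_k$ the Johnson homomorphism \cite{Jo,Mo}. The $\Q$-spans $J_k$ of the images form a Lie subalgebra $J\subset\s$, the \emph{Johnson image}. Here $\dv$ is the Enomoto-Satoh trace. It vanishes on $J_k$ for $k\geq2$ \cite{ES}, and it is the obstruction coming from the Turaev cobracket \cite{AKKN1}.

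It is natural to ask how much of $\krv^{(g,n+1)}$ is accounted for by mapping classes and by Galois (or Grothendieck-Teichm\"uller) elements. For the pair of pants, Alekseev and Torossian \cite{AT} conjecture that all of it is. For $n=0$ the question is raised by Hain \cite{Ha20}. Morita, Sakasai and Suzuki \cite{MSS} computed a defect in degree $6$, and Naef and Willwacher \cite{NW} describe the Johnson cokernel by higher traces in the range $g\geq 3k$. We study the opposite regime, in which the surface is fixed and $k\to\infty$.

It is convenient to write derivations in Hamiltonian form \cite{Ko,AKKN2}. A \emph{tree} is an element of the span of the symmetric bilinear symbols $(\alpha,\beta)$, $\alpha,\beta\in L$, modulo $([\alpha,\beta],\gamma)=(\alpha,[\beta,\gamma])$. For a tree $F$ and a generator $w$, define $F_w\in L$ by requiring that the first variation of $F$ under $w\mapsto w+\epsilon\xi$ be $(\xi,F_w)$ for a free variable $\xi$. One has $\sum_w[w,F_w]=0$, and
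\begin{equation}\label{eq:X}
X_F(x_i)=-F_{y_i},\qquad X_F(y_i)=F_{x_i},\qquad X_F(z_j)=[z_j,F_{z_j}]
\end{equation}
defines a derivation killing $\phi$. Every element of $\s$ has this form, and $[u,X_F]=X_{u(F)}$ for $u\in\s$. If $F$ involves an extra letter $s$, the chain rule gives
\begin{equation}\label{eq:chain}
X_{F|_{s=\phi}}=\big(-\ad F_s+X'_F\big)\big|_{s=\phi},
\end{equation}
where $X'_F$ is computed from \eqref{eq:X} with $s$ held constant.

\begin{definition}
The \emph{point-pushing Lie algebra} $\p\subset\s$ is generated by the central element $\ad\phi$ and the derivations $\pi_w=X_{(\phi,w)}$, where $w$ runs over the generators. We denote by $\n$ the normalizer of $\p$ in $\s$.
\end{definition}

Put
\[
\lambda=g+\sqrt{g^2+n-1}.
\]
Throughout, we assume that $g\geq2$, or $g=1$ and $n\geq1$, or $g=0$ and $n\geq3$. Thus $\lambda>1$.

\begin{proposition}\label{prop:size}
One has $\dim\n_k=O(\lambda^k/k)$. If $n=0$, then $\p\subset J\subset\n$, and every graded subspace $\g$ with $\p\subset\g\subset\n$ satisfies
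\[
\dim\g_k=\big(1+O(1/k)\big)\,\lambda^k/k .
\]
\end{proposition}

For $J$ itself this is essentially known. The lower bound goes back to Asada and Nakamura \cite{AN}. The upper bound amounts to the fact that in degrees $\geq3$ an element of $J$ is determined by its action on the closed surface, see \cite{Ha97,NTU,MSS}. We give a proof because we need the whole normalizer. Adding the Galois image does not change the asymptotics, since it enlarges $J$ by a free Lie algebra on generators of degrees $6,10,14,\dots$ \cite{Ha20}.

We say that a graded space $\g$ \emph{grows faster than $\lambda$} if there is $\rho>\lambda$ with $\dim\g_k\geq\rho^k$ for all large $k$ (all large even $k$ if $g=0$). Our first main result is the following.

\begin{theorem}\label{thm:main}
If $3g+n\geq4$, then $\krv^{(g,n+1)}$ grows faster than $\lambda$. In particular, for every $g\geq2$ the ratio
\[
\dim J_k\big/\dim\ker\big(\dv:\s_k\to A/[A,A]\big)
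\]
tends to zero exponentially fast as $k\to\infty$.
\end{theorem}

So the Turaev cobracket does not determine even the exponential growth rate of the Johnson image, in any genus $g\geq 2$. The hypothesis says that the moduli space of curves of genus $g$ with $n+1$ marked points has dimension at least $2$. The only hyperbolic surfaces excluded are those of type $(0,3)$, $(0,4)$ and $(1,1)$.

\section{The boundary filtration}

Let $K\subset L$ be the ideal generated by $\phi$, with lower central series $K=K^{(1)}\supset K^{(2)}\supset\cdots$. Put $\Pi=L/K$ and $U=U(\Pi)$. Thus $\Pi$ belongs to the surface with the distinguished boundary capped off.

The Lie algebra $K$ is free. By Labute's theorem \cite{La} (for $n\geq1$, by Lazard elimination), $K/K^{(2)}$ is a free $U$-module on $\phi$, and $U$ has Hilbert series $(1-2gt-(n-1)t^2)^{-1}$. Hence $\bigoplus_rK^{(r)}/K^{(r+1)}$ is the free Lie algebra on the vector space $U$, where $m\in U$ corresponds to $\phi_m=\ad(m)\phi$. We regard $K^{(r)}/K^{(r+1)}$ as a subspace of $U^{\otimes r}$. For the diagonal left action of $U$ it is a direct summand of the free module $U^{\otimes r}$. Witt's formula gives
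\begin{equation}\label{eq:witt}
d_k:=\dim\Pi_k=\frac1k\sum_{m\mid k}\mu(k/m)\big(\lambda^m+(2g-\lambda)^m\big).
\end{equation}
In particular, $d_k=O(\lambda^k/k)$ and $\sum_kd_k\lambda^{-k}=\infty$.

\begin{lemma}\label{lem:centralizer}
Let $v,\gamma\in\Pi$ be homogeneous, with $v\neq0$ and $\deg\gamma>\deg v$. If $[v,\gamma]=0$, then $\gamma=0$.
\end{lemma}

\begin{proof}
Commuting elements of a free Lie algebra are proportional, and $\Pi$ is free if $n\geq1$. Let $n=0$. After a symplectic change of basis, $v$ and $\gamma$ lie in the ideal $I$ of codimension one generated by the generators $w\neq x_1$. Its preimage in $L$ is free on the elements $\ad_{x_1}^m w$, $m\geq 0$. In this preimage, $K$ is the ideal generated by the elements $\ad_{x_1}^m\phi$, and these can replace the free generators $\ad_{x_1}^{m+1}y_1$. So $I$ is free.
\end{proof}

Put $\fj^{(r)}=\{u\in\s\mid u(L)\subset K^{(r)}\}$. Then $\fj=\fj^{(1)}$ is the kernel of $\s\to\Der\Pi$.

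\begin{lemma}\label{lem:symbol}
For $u\in\fj^{(r)}$ there is a unique $\psi\in K^{(r)}/K^{(r+1)}$, the \emph{symbol} of $u$, such that $u(\alpha)\equiv[\alpha,\psi]$ modulo $K^{(r+1)}$ for all $\alpha\in L$. Let $D_\psi$ be the derivation of the tensor algebra $T(U)$ given by $D_\psi(\phi_m)=m\cdot[\psi,\phi_1]$.
\begin{enumerate}
\item If $u\in\fj^{(r)}$ and $u'\in\fj^{(r')}$ have symbols $\psi$ and $\psi'$, then $[u,u']\in\fj^{(r+r')}$ has symbol
\[
\{\psi,\psi'\}=D_\psi\psi'-D_{\psi'}\psi-[\psi,\psi'],
\]
and $[D_\psi,D_{\psi'}]=D_{\{\psi,\psi'\}}$.
\item If $u'\in\s$ acts on $\Pi$ as $-\ad\gamma$, then the symbol of $[u',u]\in\fj^{(r)}$ is the image of $\psi$ under the derivation $\phi_m\mapsto\phi_{[m,\gamma]}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $n\geq 1$, the centralizer of $z_j$ in the free Lie algebra $\Pi$ is $\Q z_j$, and $z_j$ acts injectively on each $K^{(a)}/K^{(a+1)}$. So after changing $u_j$ by a multiple of $z_j$ we have $u_j\in K^{(r)}$. In $M=K^{(r)}/K^{(r+1)}$, the equation $u(\phi)=0$ reads
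\[
\sum_i\big(x_i\cdot u(y_i)-y_i\cdot u(x_i)\big)+\sum_jz_j\cdot u_j=0 .
\]
Since $A\phi A=\phi A+\sum_w wA\phi A$, every relation $\sum_w w\,a_w=0$ in $U$ has the form $a_{x_i}=y_ic$, $a_{y_i}=-x_ic$, $a_{z_j}=c$ with $c\in U$. The same then holds in the summand $M$ of a free module. This gives $\psi$. It is unique because nonzero elements of $U$ act injectively on $M$.

Lift $\psi$ to $K^{(r)}$ and put $D=u+\ad\psi$. Then $D(L)\subset K^{(r+1)}$ and $D(\phi)=[\psi,\phi]$. Hence $D(K^{(a)})\subset K^{(a+r)}$, and $D$ induces $D_\psi$. Assertion (1) follows from
\[
[u,u']=[D,D']-\ad\big(D\psi'-D'\psi-[\psi,\psi']\big),\qquad [D,D'](L)\subset K^{(r+r'+1)} .
\]
In (2), we have $[u',u]=[u',D]-\ad(u'\psi)$ and $[u',D](L)\subset K^{(r+1)}$. Since $u'(\phi)=0$, the derivation $u'$ induces $\phi_m\mapsto\phi_{[m,\gamma]}$.
\end{proof}

The associated graded of $U^{\otimes r}$ for the total Poincar\'e-Birkhoff-Witt filtration is $(\Sym\Pi)^{\otimes r}$. We view its elements as polynomials $f(p_1,\dots,p_r)$ in arguments $p_i\in\Pi^*$, and we call the top component of an element its \emph{leading term}. The tensor $\phi_1^{\otimes r}$ is a Lie element only for $r=1$. Therefore a nonzero symbol of degree $\geq3$ has a non-constant leading term. Also, since symbols of elements of $\fj^{(r)}$ have degree $\geq 2r$, the part of $\fj$ of degree $\leq2$ is $\Q\ad\phi$.

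\begin{proof}[Proof of Proposition \ref{prop:size}]
By \eqref{eq:chain}, $\pi_w$ acts on $\Pi$ as $-\ad w$. So $\sum_i[\pi_{x_i},\pi_{y_i}]-\sum_j\pi_{z_j}$ lies in $\fj_2=\Q\ad\phi$, and $w\mapsto-\pi_w$ defines a surjection $\Pi\to\p/\Q\ad\phi$. Its composition with the map to $\Der\Pi$ is $\ad$, which is injective by Lemma \ref{lem:centralizer}. Thus
\[
\p/\Q\ad\phi\cong\Pi,\qquad \p\cap\fj=\Q\ad\phi .
\]

Suppose $0\neq u\in\n_k\cap\fj$ with $k\geq3$. Then $[\p,u]\subset\p\cap\fj$ vanishes for degree reasons. Take $r$ maximal with $u\in\fj^{(r)}$, and let $f$ be the leading term of the symbol. By Lemma \ref{lem:symbol}(2), $f$ is invariant under the adjoint action of $\Pi$. Choose $d$ with $f\in(\Sym\Pi_{\leq d})^{\otimes r}$, and a nonzero homogeneous $\gamma$ of degree $>d$. By Lemma \ref{lem:centralizer}, $\ad\gamma$ maps $\Pi_{\leq d}$ injectively into $\Pi_{>d}$. So $\gamma\cdot f=0$ forces all partial derivatives of $f$ to vanish, a contradiction. Hence $\n_k$ embeds in $\Der_k\Pi$ for $k\geq3$, and the first assertion follows from \eqref{eq:witt}.

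Now let $n=0$. The space $\Der_k\Pi$ is the kernel of the surjection $\Pi_{k+1}^{2g}\to\Pi_{k+2}$ given by the variation of $\phi$. For $\p\subset\g\subset\n$ and $k\geq3$ we get
\[
d_k\leq\dim\g_k\leq 2g\,d_{k+1}-d_{k+2}.
\]
Both bounds are $(1+O(1/k))\lambda^k/k$, because $2g\lambda-\lambda^2=1$.

It remains to locate $J$. Capping off the boundary defines a homomorphism to the mapping class group of the closed surface $\bar\Sigma$. Its kernel $\mathcal P\subset\mathcal M[1]$ is a central extension of $\pi_1(\bar\Sigma)$ by the boundary twist. The image $\tau_1(\mathcal P)$ spans the same space as the $\pi_w$, and $\tau_2$ of the twist is $\pm\ad\phi$ \cite{Jo,Mo}. So $\p\subset J$. If $\varphi\in\mathcal M[k]$ and $\varphi'\in\mathcal P$, the commutator $[\varphi,\varphi']\in\mathcal P$ projects to the $(k+1)$-st term of the lower central series of $\pi_1(\bar\Sigma)$. It is therefore a product of $(k+1)$-fold commutators in $\mathcal P$ and a power of the twist. This power lies in $\mathcal M[k+1]$, so it is trivial for $k\geq2$. Hence $[\tau_k\varphi,\tau_1\varphi']=\pm\tau_{k+1}[\varphi,\varphi']\in\p$, and $J\subset\n$.
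\end{proof}

\section{A growth dichotomy}

Our second main result shows that a single element of $\fj$ forces faster growth.

\begin{theorem}\label{thm:gap}
Let $\g\subset\s$ be a graded Lie subalgebra with $[\p,\g]\subset\g$. If $\g_k\cap\fj\neq0$ for some $k\geq3$, then $\g$ grows faster than $\lambda$. In particular, a graded Lie subalgebra of $\s$ containing $\p$ is either contained in $\n$ or grows faster than $\lambda$.
\end{theorem}

We shall find a free Lie subalgebra of $\g$ whose generators are indexed by almost all of $\Pi$. The bracket in Lemma \ref{lem:symbol}(1) is a form of the Ihara bracket \cite{Ih}, and we use its usual description by polynomials, as in \cite{Br}. For a symbol $\psi$, define an operator on $T(U)$ by
\[
R_\psi(h)=D_\psi(h)+h\psi .
\]
By Lemma \ref{lem:symbol}(1), $[R_\psi,R_{\psi'}]=R_{\{\psi,\psi'\}}$, and $R_\psi(1)=\psi$. On the associated graded, for polynomials $f$ and $h$ in $r$ and $N$ arguments, the definition reads
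\begin{equation}\label{eq:R}
(R_fh)(p_1,\dots,p_{N+r})=\sum_{b=1}^{N+1}f(p_b,\dots,p_{b+r-1})\,\big(h_b^{\rightarrow}-h_b^{\leftarrow}\big).
\end{equation}
Here $h_b^{\rightarrow}$ is the value of $h$ on the sequence obtained by deleting the window $p_b,\dots,p_{b+r-1}$ and adding its sum to the next entry. In $h_b^{\leftarrow}$ the sum is added to the preceding entry. At the two ends, $h_1^{\leftarrow}=0$ and $h_{N+1}^{\rightarrow}=h(p_1,\dots,p_N)$. The point of the proof is that the terms with $b\geq 2$ cancel when every window has sum zero.

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Let $0\neq u\in\g_k\cap\fj$ with $k\geq 3$, and take $r$ maximal with $u\in\fj^{(r)}$. The leading term $f$ of the symbol of $u$ is a homogeneous polynomial of some degree $\nu\geq1$. Choose $d$ with $f\in(\Sym V)^{\otimes r}$, where $V=\Pi_{\leq d}$. Put $W=\Pi_{>d}$, so that $\Pi^*=V^*\oplus W^*$.

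\smallskip
\emph{Step 1: a base point.} There are $P=(P_1,\dots,P_r)\in(V^*)^r$ with $\sum_a P_a=0$, an index $i$ and an integer $q\geq1$ such that the Taylor term of order $q$ of $f$ at $P$, in the $i$-th argument, is nonzero. Indeed, if $f(P)\neq0$ for some $P$ with sum zero, Euler's formula provides a nonzero first derivative. Otherwise choose $P$ with sum zero such that $p\mapsto f(P_1,\dots,P_{r-1},P_r+p)$ is not the zero polynomial. It vanishes at $p=0$, so it has a nonzero term of positive order. We regard the Taylor term as a nonzero symmetric tensor $c\in V^{\otimes q}$. For $\xi\in W^*$, let $P[\xi]$ be obtained from $P$ by adding $\xi$ to $P_i$.

\smallskip
\emph{Step 2: the generators.} Choose a graded linear map $\gamma\mapsto\pi_\gamma$ from $\Pi$ to $\p$ such that $\pi_\gamma$ acts on $\Pi$ as $-\ad\gamma$. Fix nonzero homogeneous $\gamma_2,\dots,\gamma_q\in W$ with $\deg\gamma_a>\deg\gamma_{a+1}+d$. Let $\Gamma\subset\Pi$ be the part of degree $>\deg\gamma_2+d$, or $\Gamma=W$ if $q=1$. For $\gamma\in\Gamma$ put
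\[
e(\gamma)=[\pi_\gamma,[\pi_{\gamma_2},\dots,[\pi_{\gamma_q},u]\dots]]\in\g\cap\fj^{(r)} .
\]
By Lemma \ref{lem:symbol}(2), the symbol of $e(\gamma)$ has Poincar\'e-Birkhoff-Witt degree $\leq\nu$, and its component $f_\gamma$ of degree $\nu$ is obtained by letting $\gamma_q,\dots,\gamma_2,\gamma$ act on $f$. Each of them creates at most one factor from $W$. So $f_\gamma$ has degree $\leq q$ in $W$, and its part of degree $q$ arises when they act on $q$ different factors of $f$.

Let $\gamma^\flat(\xi)$ be the coefficient of $\epsilon^q$ in $f_\gamma(P[\epsilon\xi])$. Up to a nonzero constant, $\gamma^\flat\in\Sym^qW$ is then the image of
\[
(\ad\gamma\otimes\ad\gamma_2\otimes\dots\otimes\ad\gamma_q)(c)
\]
under multiplication. The $q$ tensor factors lie in disjoint ranges of degrees, so multiplication is injective on such tensors. By Lemma \ref{lem:centralizer}, applied to components of top degree, $\ad\gamma'$ is injective on $V$ for every nonzero $\gamma'\in W$. Hence the linear map $\gamma\mapsto\gamma^\flat$ is injective on $\Gamma$.

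\smallskip
\emph{Step 3: freeness.} Let $\beta_1,\dots,\beta_m\in\Gamma$ and $\xi_1,\dots,\xi_m\in W^*$. We claim that the coefficient of $\epsilon_1^q\cdots\epsilon_m^q$ in
\[
\big(R_{f_{\beta_1}}\cdots R_{f_{\beta_m}}1\big)\big(P[\epsilon_1\xi_1],\dots,P[\epsilon_m\xi_m]\big)
\]
equals $\beta_1^\flat(\xi_1)\cdots\beta_m^\flat(\xi_m)$. Apply \eqref{eq:R} with $f_{\beta_1}$ in place of $f$ and $h=R_{f_{\beta_2}}\cdots R_{f_{\beta_m}}1$. The $V^*$-components of the arguments are periodic with period $r$, and the $W^*$-components sit at distance $r$ from each other. So each window involves exactly one $\epsilon_a$, and its sum is $\epsilon_a\xi_a$.

The factor $f_{\beta_1}(\text{window})$ has degree $\leq q$ in $\epsilon_a$, and $h$ has total degree $\leq(m-1)q$ in the $\epsilon$'s. The required monomial must therefore take $\epsilon_a^q$ from the first factor, and we may put $\epsilon_a=0$ in the second. But then the window has sum zero, and $h_b^{\rightarrow}=h_b^{\leftarrow}$ for all $b\geq2$. Only $b=1$ remains, and the claim follows by induction on $m$.

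The claim and Step 2 show that the map $\Gamma^{\otimes m}\to U^{\otimes mr}$, which applies the product of the operators $R$ of the symbols of $e(\beta_1),\dots,e(\beta_m)$ to $1$, is injective. Hence a nonzero Lie polynomial of length $m$ in the space $e(\Gamma)\cong\Gamma$ gives an element of $\fj^{(mr)}$ with nonzero symbol. Longer Lie polynomials lie in $\fj^{(mr+1)}$. So $e(\Gamma)$ freely generates a Lie subalgebra of $\g$.

\smallskip
\emph{Step 4: counting.} Up to a shift of degree, $e(\Gamma)$ is $\Pi$ with finitely many components removed. By \eqref{eq:witt}, its Hilbert series diverges at $t=1/\lambda$. Truncate it in a sufficiently high degree to get a polynomial $E(t)$ with $E(1/\lambda)>1$, whose exponents have greatest common divisor $1$ (or $2$ if $g=0$). The positive root of $E(t)=1$ is $1/\rho_0$ with $\rho_0>\lambda$. By Witt's formula, the free Lie algebra on the truncation has dimension $\sim\rho_0^k/k$ in degree $k$ (or $\sim2\rho_0^k/k$ for even $k$ if $g=0$). This proves the first assertion.

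For the second, let $\p\subset\g$, and let $u\in\g$ be homogeneous with $[u,\pi_w]\notin\p$ for some $w$. This bracket acts on $\Pi$ as an inner derivation. Subtracting an element of $\p$ gives a homogeneous element of $\g\cap\fj$ outside $\p$, and its degree is at least $3$.
\end{proof}

\section{Solving the divergence equation}

To prove Theorem \ref{thm:main}, we need one element of $\fj$ with zero divergence. We obtain it by substituting $\phi$ into a tree. For the one-holed torus this substitution is the familiar passage from depth-graded to elliptic derivations, see \cite{RS}. We use it on an arbitrary surface, where the divergence turns out to be given by the same formula.

\begin{lemma}\label{lem:div}
Let $F$ be a tree in a letter $s$ and some of the generators $x_i,z_j$. Assume that $F$ has degree $r+1\geq2$ in $s$, has at least three letters, and has degree $1$ in each $z_j$ that it involves. Put $\psi=F_s$ and $u=X_{F|_{s=\phi}}$. Then $u\in\fj^{(r)}$ has symbol $\psi|_{s=\phi}$, and
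\[
\dv u=-\tr(s\,\partial_s\psi)\big|_{s=\phi}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:chain}, $u=-\ad\psi+X'_F$, where $X'_F$ sends $x_i\mapsto0$, $y_i\mapsto F_{x_i}$ and $z_j\mapsto[z_j,F_{z_j}]$. These values have degree $r+1$ in $s=\phi$, which gives the symbol. Since $\partial_w[w,\psi]=-\psi+w\,\partial_w\psi$, the inner part contributes $(1-2g)\tr\psi=0$ to the divergence.

The element $F_{x_i}$ depends on $y_i$, and $F_{z_j}$ on $z_j$, only through $s=\phi$. As $\partial_{y_i}\phi=x_i$ and $\partial_{z_j}\phi=1$, the part $X'_F$ contributes $\sum_v\tr(v\,\partial_sF_v)$, summed over the letters $v\neq s$. Applying $\partial_s$ to $\sum_v[v,F_v]+[s,\psi]=0$ gives $\sum_vv\,\partial_sF_v=\psi-s\,\partial_s\psi$, and the formula follows.
\end{proof}

Suppose first that $g\geq1$. Put $a=x_1$ and, for $k\geq1$,
\[
T_k=\tfrac12(s,\ad_a^{2k}s),\qquad \varepsilon_k=X_{T_k|_{s=\phi}} .
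\]
For the one-holed torus, these formulas define the derivations $\delta_{2k+2}$ of \cite{AKKN1}.

\begin{proposition}\label{prop:eps}
For every $r\geq2$, all Lie monomials of length $r$ in the $\varepsilon_k$ lie in $\fj^{(r)}$ and have zero divergence, and at least one of them is nonzero.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:div}, $\varepsilon_k\in\fj$ has symbol $\psi=\ad_a^{2k}\phi$ and divergence $-\tr(\phi a^{2k})$. With $\chi=(T_k)_a|_{s=\phi}$, we have $[\psi,\phi]=[a,\chi]$ and $\varepsilon_k(a)=[a,\psi]$. Therefore
\[
\varepsilon_k\big(\tr(\phi a^{2m})\big)=\tr\big(\phi[a^{2m},\psi]\big)=\tr\big(a^{2m}[a,\chi]\big)=0 .
\]
By the cocycle identity, all brackets of the $\varepsilon_k$ have zero divergence.

The symbols lie in $\Q[a]^{\otimes r}=\Q[p_1,\dots,p_r]$, where \eqref{eq:R} holds exactly, and the symbol of $\varepsilon_k$ is $p_1^{2k}$. Let $f$ be a non-constant symbol in $r$ variables. By \eqref{eq:R}, the bracket $\{p_1^{2k},f\}=R_{p_1^{2k}}f-R_fp_1^{2k}$ is a linear combination of
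\[
p_1^{2k},\ \dots,\ p_{r+1}^{2k},\ (p_1+\dots+p_{r+1})^{2k}
\]
with polynomial coefficients independent of $k$. The last coefficient is $f(p_2,\dots,p_{r+1})-f(p_1,\dots,p_r)\neq0$. By Vandermonde's determinant the bracket is nonzero for some $k$, and it is again non-constant. We conclude by induction on $r$.
\end{proof}

For example, the symbol of $[\varepsilon_1,\varepsilon_2]$ takes the value $-120$ at $(p_1,p_2)=(1,2)$. So for every $g\geq2$ this derivation of degree $10$ lies in $\krv^{(g,1)}$ but not in $J$.

\begin{proposition}\label{prop:genus0}
Let $g=0$ and $n\geq4$. Then $\fj_{10}$ contains a nonzero element with zero divergence.
\end{proposition}

\begin{proof}
Let $(\alpha,\beta)$ run over the three pairs $(z_1,[z_2,z_3])$, $(z_2,[z_3,z_1])$, $(z_3,[z_1,z_2])$, so that $\sum[\alpha,\beta]=0$. Take $F=\sum(s,[[\alpha,s],[\beta,s]])$. Differentiating in the three occurrences of $s$ gives
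\[
\psi=F_s=\sum\Big(3[[\alpha,s],[\beta,s]]+[s,[[\alpha,\beta],s]]\Big)=3\sum[[\alpha,s],[\beta,s]].
\]
Hence
\[
\tr(s\,\partial_s\psi)=3\sum\tr\big(s[\alpha,s]\beta-s[\beta,s]\alpha\big)=-3\sum\tr\big(s^2[\alpha,\beta]\big)=0 .
\]
Now apply Lemma \ref{lem:div}. The symbol $3\sum[\phi_\alpha,\phi_\beta]$ is nonzero, because for $n\geq4$ the elements $z_1,z_2,z_3$ are part of a free generating set of $\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\g^0$ be the kernel of $\dv$ in degrees $\geq3$. It is a Lie subalgebra of $\krv^{(g,n+1)}$. The divergence of $\pi_w$ is a combination of traces of generators: this is clear if $\deg w=1$, and $\dv\pi_{z_j}=-2g\tr z_j$. Derivations of degree $\geq3$ kill such traces, so the cocycle identity gives $[\p,\g^0]\subset\g^0$. By Propositions \ref{prop:eps} and \ref{prop:genus0}, Theorem \ref{thm:gap} applies to $\g^0$. The last assertion follows from Proposition \ref{prop:size}.
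\end{proof}

\section{The two-point condition}

In this section $n=0$ and $g\geq2$. A standard way to obtain further constraints on $J$ is to add a marked point \cite{Ih,NTU}. Let $L^+$ be the free Lie algebra on $x_i,y_i$ and one more generator $z$ of degree $2$. Put $\phi^+=\phi+z$, and let $\s^+$ be the analogue of $\s$ for $L^+$. We embed $\s$ in $\s^+$ by $u(z)=0$. Let $\push:L\to\s^+$ be the Lie homomorphism which sends $v\in L_1$ to
\[
\push(v)=X_{(z,v)}:\qquad w\mapsto\langle v,w\rangle z\quad(w\in L_1),\qquad z\mapsto[z,v].
\]
Here $\langle\, ,\rangle$ is the symplectic form with $\langle x_i,y_i\rangle=1$. Let $I^m\subset\s^+$ be spanned by the $X_F$ with $F$ of degree $\geq m$ in $z$. Then $\push(L)\subset I^1$, $[\s,I^m]\subset I^m$ and $[I^m,I^{m'}]\subset I^{m+m'-1}$.

\begin{definition}
For $\ell\geq0$, let $\fk^{(\ell)}$ be the Lie subalgebra of all $u\in\s$ which normalize $\push(L)+I^{\ell+2}$. Equivalently, $[u,\push(v)]\in\push(L)+I^{\ell+2}$ for all $v\in L_1$.
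\end{definition}

These truncations are modelled on Kuno's emergent equations \cite{Ku} and on the loop filtration of \cite{NW}. We neither prove nor use that they agree with the higher traces of \cite{NW}. Our third main result says that the full condition gives the right size of $J$, and that no truncation does.

\begin{theorem}\label{thm:two}
One has $J\subset\bigcap_\ell\fk^{(\ell)}\subset\n$, so this intersection has dimension $(1+O(1/k))\lambda^k/k$ in degree $k$. On the other hand, $\fk^{(\ell)}\cap\krv^{(g,1)}$ grows faster than $\lambda$ for every $\ell$.
\end{theorem}

The proof depends on the following computation.

\begin{proposition}\label{prop:order}
Every Lie monomial $u$ of length $r$ in the $\varepsilon_k$ lies in $\fk^{(r-1)}$.
\end{proposition}

\begin{proof}
For a tree or Lie word $T$ in the letters $a,s$, write $T(m)$ for its value at $s=m$. Let $u^+$ and $u^z$ be the same Lie monomial in the $X_{T_k(\phi^+)}$ and in the $X_{T_k(z)}$, respectively. For any tree $T$, the derivation $X_{T(z)}$ acts on $a,z$ by $a\mapsto0$, $z\mapsto[z,T_s(z)]$. The derivation $X_{T(\phi)}$ acts on $a,\phi$ by $a\mapsto[a,T_s(\phi)]$, $\phi\mapsto0$, and likewise for $\phi^+$. The second action is the negative of the first up to an inner derivation, and inner derivations kill trees. So there is one tree $T$, of degree $r+1$ in $s$, with
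\[
u=X_{T(\phi)},\qquad u^+=X_{T(\phi^+)},\qquad u^z=\pm X_{T(z)}\in I^{r+1}.
\]
Put $\psi=T_s$ and $\chi=T_a$, so that $[a,\chi]=[\psi,s]$.

Since $X_{(z,z)}=0$, we have $\push(\phi)=X_{(z,\phi)}=X_{(z,\phi^+)}$. On the letters $a,z,\phi^+$, the derivations $\push(a)$ and $\push(\phi)$ act by
\begin{equation}\label{eq:act}
\push(a):\ a\mapsto0,\ z\mapsto[z,a],\ \phi^+\mapsto0;\qquad
\push(\phi):\ a\mapsto[a,z],\ z\mapsto[z,\phi^+],\ \phi^+\mapsto0 .
\end{equation}
It follows that $\push(a)$ commutes with $u^+$ and $u^z$. Also $[u,\push(\phi)]=0$, as $u$ kills $z$ and $\phi$.

\smallskip
\emph{Step 1.} We claim that
\begin{equation}\label{eq:cable}
u+\push(\psi(\phi))=u^++u^z .
\end{equation}
For $u=\varepsilon_k$, formula \eqref{eq:act} gives $\push(\ad_a^{2k}\phi)=X_{(z,\ad_a^{2k}\phi^+)}$, and \eqref{eq:cable} is the expansion of the quadratic expression $T_k(\phi^+-z)$.

Suppose \eqref{eq:cable} holds for $u$ and $u'$, and abbreviate $\psi=\psi(\phi)$, $\psi'=\psi'(\phi)$. Commuting \eqref{eq:cable} with $\push(a)$ gives $[u,\push(a)]=\push([a,\psi])=\push(u(a))$. Hence $[u,\push(m)]=\push(u(m))$ for every Lie word $m$ in $a,\phi$, and the same holds for $u'$. The bracket of the two left-hand sides is therefore
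\[
[u,u']+\push(\psi''),\qquad \psi''=u(\psi')-u'(\psi)+[\psi,\psi'] .
\]
As $[u,u'](a)=[a,\psi'']$, this is the left-hand side for $[u,u']$. The derivation $u^z$ kills $a$ and $\phi^+$, so it commutes with $u'^+$, and likewise $u'^z$ commutes with $u^+$. So the right-hand sides also bracket correctly, and \eqref{eq:cable} follows by induction.

\smallskip
\emph{Step 2.} We claim that $Y=\push(\chi(\phi))-X_{(z,\chi(\phi^+))}$ lies in $I^{r+1}$. By \eqref{eq:cable},
\[
[\push(a),\push(\chi(\phi))]=[\push(\psi(\phi)),\push(\phi)]=[u^++u^z,\push(\phi)].
\]
Moreover,
\[
u^+(z,\phi^+)=([z,\psi(\phi^+)],\phi^+)=(z,[a,\chi(\phi^+)])=\push(a)\big(z,\chi(\phi^+)\big).
\]
Hence $[\push(a),Y]=[u^z,\push(\phi)]$.

The word $\chi$ has degree $r+1$ in $s$, so $\push(\chi(\phi))$ is obtained from $\push(\phi)$ by brackets with $\push(a)$ and $r$ brackets with $\push(\phi)$. By \eqref{eq:act}, $Y=X_G$ for a tree $G$ in the letters $a,z,\phi^+$ which has total degree $r+2$ in $z,\phi^+$ and contains $z$ in every term. Let $G_+$ be its derivative in the letter $\phi^+$. By \eqref{eq:chain}, $Y(a)=[a,G_+]$. Evaluating $[\push(a),Y]=[u^z,\push(\phi)]$ on $a$, we obtain
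\[
\push(a)(G_+)=u^z(z).
\]
The elements $a,z,\phi^+$ freely generate a Lie subalgebra of $L^+$, and the right-hand side does not involve $\phi^+$. The derivation $\push(a)$ preserves the degrees in $z$ and $\phi^+$, and it is injective on Lie words containing $z$. To see this, expand in the free generators $\ad_a^iz$, $\ad_a^i\phi^+$ and record the exponents $i$ as exponents of commuting variables. Then $\push(a)$ is multiplication by minus the sum of the variables attached to the letters $z$. So $G_+$ does not involve $\phi^+$. Thus $G$ has degree $\leq1$ in $\phi^+$, hence degree $\geq r+1$ in $z$, and $Y\in I^{r+1}$.

\smallskip
\emph{Step 3.} For $v\in L_1$ we have $\push(v)\big(T(\phi^+)\big)=\langle v,a\rangle\,(z,\chi(\phi^+))$. By \eqref{eq:cable} and Step 2, modulo $I^{r+1}$,
\[
[u,\push(v)]\equiv[u^+,\push(v)]-\push([\psi(\phi),v])\equiv\push\big(\langle a,v\rangle\chi(\phi)+[v,\psi(\phi)]\big).\qedhere
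\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Remove a point from a collar of $\partial\Sigma$, and give the loop around it degree $2$. The graded Lie algebra of the new fundamental group is $L^+$. A mapping class $\varphi\in\mathcal M[k]$, supported outside the collar, has leading term $\tau_k(\varphi)\in\s\subset\s^+$. Pushing the puncture along a loop $\gamma$ with homology class $v$ gives a mapping class with leading term $\pm\push(v)$. Its commutator with $\varphi$ is the push along $\varphi(\gamma)\gamma^{-1}$, up to conventions on the order of factors, and this loop lies in the $(k+1)$-st term of the lower central series of $\pi$. Hence $[\tau_k\varphi,\push(v)]\in\push(L)$, and $J\subset\fk^{(\ell)}$ for all $\ell$.

Conversely, let $u$ lie in all $\fk^{(\ell)}$. For degree reasons $[u,\push(v)]\in\push(L)$. Pass to the quotient $L^+/(\phi^+)=L$, in which $z=-\phi$. Then $u$ descends to itself and $\push(v)$ descends to $-(\pi_v+\ad v)$. So $[u,\pi_v]$ lies in the Lie algebra $\p+\ad L$. This bracket kills $\phi$, and the centralizer of $\phi$ in $L$ is $\Q\phi$. Hence $[u,\pi_v]\in\p$ and $u\in\n$. The dimension is given by Proposition \ref{prop:size}.

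Finally, the Lie algebra $\fk^{(\ell)}\cap\g^0$ is normalized by $\p\subset J$. By Propositions \ref{prop:eps} and \ref{prop:order}, it contains a nonzero Lie monomial in the $\varepsilon_k$ of length $\ell+2$, which lies in $\fj$. Theorem \ref{thm:gap} completes the proof.
\end{proof}

We close with what remains open. We do not know the exact growth rate of $\krv^{(g,n+1)}$, or even whether it is smaller than that of $L$. For the four-holed sphere Theorem \ref{thm:gap} is available, but we cannot decide whether it applies to $\krv^{(0,4)}$. For the pair of pants and the one-holed torus the Lie algebra $\Pi$ is abelian, and the method gives nothing. Theorem \ref{thm:main} shows that an analogue of the conjecture of \cite{AT} can hold only for these three surfaces.

\begin{thebibliography}{AKKN2}

\bibitem[AKKN1]{AKKN1} A. Alekseev, N. Kawazumi, Y. Kuno and F. Naef, \emph{Higher genus Kashiwara-Vergne problems and the Goldman-Turaev Lie bialgebra}, C. R. Math. Acad. Sci. Paris 355 (2017), 123--127.

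\bibitem[AKKN2]{AKKN2} A. Alekseev, N. Kawazumi, Y. Kuno and F. Naef, \emph{The Goldman-Turaev Lie bialgebra and the Kashiwara-Vergne problem in higher genera}, arXiv:1804.09566.

\bibitem[AT]{AT} A. Alekseev and C. Torossian, \emph{The Kashiwara-Vergne conjecture and Drinfeld's associators}, Ann. of Math. 175 (2012), 415--463.

\bibitem[AN]{AN} M. Asada and H. Nakamura, \emph{On graded quotient modules of mapping class groups of surfaces}, Israel J. Math. 90 (1995), 93--113.

\bibitem[Br]{Br} F. Brown, \emph{Depth-graded motivic multiple zeta values}, Compos. Math. 157 (2021), 529--572.

\bibitem[ES]{ES} N. Enomoto and T. Satoh, \emph{New series in the Johnson cokernels of the mapping class groups of surfaces}, Algebr. Geom. Topol. 14 (2014), 627--669.

\bibitem[Ha97]{Ha97} R. Hain, \emph{Infinitesimal presentations of the Torelli groups}, J. Amer. Math. Soc. 10 (1997), 597--651.

\bibitem[Ha20]{Ha20} R. Hain, \emph{Johnson homomorphisms}, EMS Surv. Math. Sci. 7 (2020), 33--116.

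\bibitem[Ih]{Ih} Y. Ihara, \emph{On the stable derivation algebra associated with some braid groups}, Israel J. Math. 80 (1992), 135--153.

\bibitem[Jo]{Jo} D. Johnson, \emph{An abelian quotient of the mapping class group $\mathcal I_g$}, Math. Ann. 249 (1980), 225--242.

\bibitem[Ko]{Ko} M. Kontsevich, \emph{Formal (non)commutative symplectic geometry}, The Gelfand Mathematical Seminars 1990--1992, Birkh\"auser, 1993, 173--187.

\bibitem[Ku]{Ku} Y. Kuno, \emph{Emergent version of Drinfeld's associator equations}, arXiv:2504.02549.

\bibitem[La]{La} J. Labute, \emph{Alg\`ebres de Lie et pro-$p$-groupes d\'efinis par une seule relation}, Invent. Math. 4 (1967), 142--158.

\bibitem[Mo]{Mo} S. Morita, \emph{Abelian quotients of subgroups of the mapping class group of surfaces}, Duke Math. J. 70 (1993), 699--726.

\bibitem[MSS]{MSS} S. Morita, T. Sakasai and M. Suzuki, \emph{Structure of symplectic invariant Lie subalgebras of symplectic derivation Lie algebras}, Adv. Math. 282 (2015), 291--334.

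\bibitem[NW]{NW} F. Naef and T. Willwacher, \emph{The Johnson homomorphism, embedding calculus and graph complexes}, arXiv:2602.09915.

\bibitem[NTU]{NTU} H. Nakamura, N. Takao and R. Ueno, \emph{Some stability properties of Teichm\"uller modular function fields with pro-$l$ weight structures}, Math. Ann. 302 (1995), 197--213.

\bibitem[RS]{RS} E. Raphael and L. Schneps, \emph{On linearised and elliptic versions of the Kashiwara-Vergne Lie algebra}, arXiv:1706.08299.

\end{thebibliography}

\end{document}
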